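\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zp}{\mathbb Z/p}
\newcommand{\Ztwo}{\mathbb Z/2}

\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[Closed coverings and coincidences on orbits]{Multiplicity of closed coverings and coincidences on orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Karasev and Volovikov bounds from below the genus of the set where a map from a $G$-space to $\mathbb R^m$ has a $k$-fold coincidence on an orbit. We prove it directly from the definition of the genus, by counting the translates of a closed set that contain a given point. Configuration spaces and dimension estimates are not needed. The only topological input is that disjoint closed sets have disjoint neighborhoods.
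\end{abstract}

\maketitle

\section{Introduction}

Suppose a finite group $G$ of order $q\ge 2$ acts on a space $X$. How many points of a single orbit must a continuous map $X\to\mathbb R^m$ glue together? For the antipodal action on a sphere the answer is the Borsuk--Ulam theorem~\cite{bor1933}. Karasev and Volovikov~\cite{kv2011} gave an estimate that holds for every finite group, and the purpose of this paper is to give a simpler proof of it.

We begin with the two notions that appear in the statement.

\begin{defn}
\label{genus-def}
A $G$-space is \emph{fixed point free} if none of its points is fixed by the whole group. Put $D_G=\bigsqcup_{H}G/H$, where $H$ runs over the proper subgroups of $G$. The \emph{genus} $g_G(X)$ of a fixed point free $G$-space $X$ is the smallest size of a covering of $X$ by invariant open sets, each having a continuous equivariant map to $D_G$. It is $0$ if $X$ is empty, and $\infty$ if there is no finite covering of this kind.
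\end{defn}

For paracompact spaces there is an equivalent definition through joins of copies of $D_G$, see~\cite{bart1993} and~\cite[Section~3]{kv2011}; we shall not use it. As usual, paracompact spaces are Hausdorff, and therefore normal.

\begin{defn}
For a continuous map $f:X\to Y$, the \emph{coincidence set} $A(f,k)$ consists of the points $x\in X$ such that the map $g\mapsto f(gx)$ takes some value at $k$ or more elements of $G$. For $Y=\mathbb R$, the \emph{maximum coincidence set} $A'(f,k)$ consists of the points $x$ such that this map takes its largest value at $k$ or more elements of $G$.
\end{defn}

For free actions of $\Zp$, with $p$ prime, Schwarz~\cite{schw1966} estimated the genus of $A(f,p)$. Cohen and Lusk~\cite{colu1976} proved that $A(f,k)$ is nonempty for every $f:X\to\mathbb R^m$ when $X$ is connected and $\Fp$-acyclic below dimension $(m-1)(p-1)+k-1$, provided $k=2$ or $k\ge (p+1)/2$. They conjectured the same for the remaining $k$. After partial solutions in~\cite{bol2001,vol2005,vol2007}, the conjecture was settled as a consequence of the following result~\cite[Theorem~1.8]{kv2011}. (We use the numbering of the arXiv version.)

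\begin{thm}[Karasev--Volovikov]
\label{coinc}
Let $m\ge 1$ and $2\le k\le q$, and let $X$ be a paracompact fixed point free $G$-space with $g_G(X)>(q-1)(m-1)+k-1$. Then for all continuous maps $f_1:X\to\mathbb R$ and $h:X\to\mathbb R^{m-1}$
\begin{align*}
g_G(A(f_1\oplus h,k))&\ge g_G(A'(f_1,k)\cap A(h,q))\\
&\ge g_G(X)-(q-1)(m-1)-k+1.
\end{align*}
\end{thm}

Here $f_1\oplus h$ is the map $x\mapsto (f_1(x),h(x))$. Our point is that each coordinate function matters only through one closed set: the set of points where it is largest within its orbit. Once the functions are forgotten, what remains is a statement about coverings.

\begin{defn}
For a subset $F$ of a $G$-space $X$, let $F^{(j)}$ be the set of points that belong to $gF$ for at least $j$ elements $g\in G$.
\end{defn}

\begin{thm}
\label{cover}
Let $X$ be a normal fixed point free $G$-space, and let $F_1,\ldots,F_m\subseteq X$ be closed sets, each of which meets every orbit. Then for any integers $1\le k_i\le q$
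$$
g_G(X)\le g_G\bigl(F_1^{(k_1)}\cap\dots\cap F_m^{(k_m)}\bigr)+\sum_{i=1}^m (k_i-1).
$$
\end{thm}

The only earlier proof of Theorem~\ref{coinc} that we know is the one in~\cite{kv2011}. It maps $X$ equivariantly to two spaces of $q$-tuples, one for $f_1$ and one for $h$, and estimates the genus of the complement of a diagonal in each. The first estimate comes from an explicit open covering. The second comes from an equivariant homotopy equivalence with a sphere and the inequality $g_G\le\dim+1$ for possibly non-free actions. The two are carried back to $X$ by the subadditivity of the genus for a union of a closed and an open set. The dimension inequality and the subadditivity are quoted from~\cite{vol2005}.

The proof below stays inside $X$ and treats all $m$ coordinates by one argument. The auxiliary spaces, their open coverings, the sphere and the dimension inequality all drop out. The part of subadditivity is played by Lemma~\ref{chain}, which we prove in full from normality. It is the only lemma we need.

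Several ingredients have precedents. Labeling a point by the subset of $G$ on which the largest values occur is the idea of~\cite[Theorem~5.1]{kv2011}, whose proof also notes that the corresponding strata of $\mathbb R^q$ have genus at most one. Checking the continuity of a labeling through its closed fibers is done, for other strata, in~\cite[Lemma~5.4]{kv2011}. Lemma~\ref{chain} iterates the standard thickening argument of genus theory. Descriptions of a similar type are known for topological complexity~\cite[Chapter~4]{far2008}, sectional category~\cite{gar2019} and the cross-index of a poset~\cite{bdk2026}. Intersections of translates of closed sets in spheres with a free $\Zp$-action were studied in~\cite[Section~6]{fw2023} by means of labeled triangulations.

Section~\ref{chain-sec} contains the lemma, and Section~\ref{proof-sec} the proofs of both theorems. In Section~\ref{conf-sec} we observe that the upper bounds for configuration-like spaces, from which the proof in~\cite{kv2011} starts, now come out as a corollary.

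\section{Genus and chains of closed sets}
\label{chain-sec}

We borrow the following term from~\cite{ull2026}, where it is used for $G=\Ztwo$.

\begin{defn}
A $G$-space is \emph{split} if it has a continuous equivariant map to a finite discrete $G$-set without fixed points.
\end{defn}

The set $D_G$ is such a $G$-set, and any other one maps to $D_G$, orbit by orbit. So $g_G(X)$ is the least number of open split sets that cover $X$. An invariant subset of a split space is split.

\begin{defn}
A \emph{chain of length $n$ from $X$ to $A$} is a sequence
$$
X=X_0\supseteq X_1\supseteq\dots\supseteq X_n=A
$$
of closed invariant subsets of $X$ such that every difference $X_{j-1}\setminus X_j$ is split.
\end{defn}

\begin{lem}
\label{chain}
A normal fixed point free $G$-space $X$ has $g_G(X)\le n$ if and only if there is a chain of length $n$ from $X$ to $\emptyset$.
\end{lem}

\begin{proof}
If open split sets $U_1,\ldots,U_n$ cover $X$, then the sets $X_j=X\setminus(U_1\cup\dots\cup U_j)$ form a chain.

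Conversely, given a chain, we choose open split sets $U_n,\ldots,U_1$, in this order. Suppose $U_{j+1},\ldots,U_n$ already cover $X_j$; for $j=n$ this is vacuous. The set
$$
R=X_{j-1}\setminus(U_{j+1}\cup\dots\cup U_n)
$$
is closed, invariant, and contained in $X_{j-1}\setminus X_j$. Hence it is split by some map $c:R\to S$. The finitely many fibers $c^{-1}(s)$ are disjoint and closed in $X$, so they have pairwise disjoint open neighborhoods $O_s$. The smaller open sets
$$
O'_s=\bigcap_{g\in G}g^{-1}O_{gs}
$$
still contain these fibers, and $aO'_s=O'_{as}$ for all $a\in G$. Thus $U_j=\bigsqcup_s O'_s$ is an open split set containing $R$, and $U_j,\ldots,U_n$ cover $X_{j-1}$. The step $j=1$ gives a covering of $X$.
\end{proof}

\section{Proofs of the covering and coincidence theorems}
\label{proof-sec}

\begin{proof}[Proof of Theorem~\ref{cover}]
First consider one closed set $F\subseteq X$, and label each point $x$ by
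$$
M(x)=\{g\in G : x\in gF\}.
$$
Then $M(ax)=aM(x)$ for all $a\in G$, and for every $T\subseteq G$ the set
\begin{equation}
\label{closed}
\{x\in X : M(x)\supseteq T\}=\bigcap_{g\in T}gF
\end{equation}
is closed. It follows that $F^{(j)}=\{x:|M(x)|\ge j\}$ is closed and invariant.

For $1\le j<q$ the labeling $M$ splits $F^{(j)}\setminus F^{(j+1)}$. Indeed, it maps this set to the $G$-set of $j$-element subsets of $G$, which has no fixed points because $G$ acts transitively on itself. When $|M(x)|=|T|=j$, the conditions $M(x)=T$ and $M(x)\supseteq T$ are the same. So the finitely many fibers are relatively closed by~\eqref{closed}, and the map is continuous.

Now consider the closed invariant sets $F_1^{(j_1)}\cap\dots\cap F_m^{(j_m)}$. For $(j_1,\ldots,j_m)=(1,\ldots,1)$ this is $X$, since every $F_i$ meets every orbit. Raise the indices, one index by one unit at a time, until they reach $(k_1,\ldots,k_m)$. Each step removes an invariant subset of some $F_i^{(j)}\setminus F_i^{(j+1)}$ with $1\le j<q$. This gives a chain of length $N=\sum_i(k_i-1)$ from $X$ to $A=\bigcap_i F_i^{(k_i)}$.

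We may assume that $r=g_G(A)$ is finite. As $A$ is closed in $X$, Lemma~\ref{chain} applied to $A$ continues our chain down to $\emptyset$ in $r$ more steps. The same lemma applied to $X$ gives $g_G(X)\le N+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coinc}]
The first inequality holds because $A'(f_1,k)\cap A(h,q)$ is an invariant subset of $A(f_1\oplus h,k)$, and a covering by open split sets restricts to such a subset.

For the second, write $h=(f_2,\ldots,f_m)$ and put
$$
F_i=\{x\in X : f_i(x)\ge f_i(gx)\ \text{for all}\ g\in G\},\qquad i=1,\ldots,m.
$$
Each $F_i$ is closed and meets every orbit. A point $x$ lies in $gF_i$ exactly when $f_i(g^{-1}x)$ is the largest value of $f_i$ on the orbit of $x$, so $F_i^{(j)}=A'(f_i,j)$. In particular, $x\in F_i^{(q)}$ means that $f_i$ is constant on this orbit. Therefore
$$
F_1^{(k)}\cap F_2^{(q)}\cap\dots\cap F_m^{(q)}=A'(f_1,k)\cap A(h,q),
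$$
and Theorem~\ref{cover} with the indices $(k,q,\ldots,q)$ gives
\begin{equation}
\label{additive}
g_G(X)\le g_G(A'(f_1,k)\cap A(h,q))+(k-1)+(m-1)(q-1),
\end{equation}
as required.
\end{proof}

\begin{rem}
Inequality~\eqref{additive} has been proved for every normal fixed point free $G$-space, with no assumption on $g_G(X)$. Other choices of the indices $k_i$ give the numerical estimate for several functions in~\cite[Theorem~6.5]{kv2011}.
\end{rem}

\section{Bounds for configuration-like spaces}
\label{conf-sec}

Let $G$ act on $\Map(G,\mathbb R^m)$ by $(g\phi)(a)=\phi(g^{-1}a)$, and let $2\le k\le q$. Remove all $\phi=(\phi_1,\ldots,\phi_m)$ such that $\phi_1$ takes its largest value at least $k$ times and $\phi_2,\ldots,\phi_m$ are constant. Call the remaining invariant set $Y$.

\begin{cor}
Every invariant subset of $Y$ has genus at most $(m-1)(q-1)+k-1$.
\end{cor}

\begin{proof}
Such a subset $X$ is metrizable, hence normal, and it is fixed point free because it contains no constant map. Define $f=f_1\oplus h$ on $X$ by $f(\phi)=\phi(e)$. Then $f(g^{-1}\phi)=\phi(g)$, so $A'(f_1,k)\cap A(h,q)$ is empty. Apply~\eqref{additive}.
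\end{proof}

In the notation of~\cite{kv2011}, the set $Y$ is $W(q,k)$ when $m=1$. For every $m$ it contains $V_1(m,q,k)$ and the space $V(m,q,k)$ of $q$-tuples in $\mathbb R^m$ with no $k$ points equal. We thus recover the numerical upper bounds of~\cite[Theorems~5.1 and~5.2]{kv2011}.

\end{document}
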